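\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}

\title[Separating Identities for Tropical Matrices]{Short Separating Identities for \\ Tropical Matrix Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semigroup identities, semigroup varieties, tropical matrices, plactic monoids}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Aird's theorem that the semigroups $UT_n(\T)$ of upper triangular tropical matrices generate pairwise distinct varieties. A single matrix inequality, applied twice, yields an identity of length $2n(2n-1)$ which holds in $UT_n(\T)$ and fails in $UT_{n+1}(\T)$. We also separate the varieties of the full tropical matrix semigroups in all dimensions, and reprove that the plactic monoid of rank 4 and $UT_5(\T)$ generate different varieties.
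\end{abstract}

\maketitle

Tropical matrices, unlike matrices over an infinite field, satisfy non-trivial semigroup identities in every dimension. These identities are inherited by semigroups with faithful tropical representations, among them the bicyclic monoid \cite{IMar} and the plactic monoids $\Pb_n$ \cite{JK}.

Identities for the upper triangular semigroup $UT_n(\T)$ were found by Izhakian and Margolis for $n=2$ \cite{IMar}. For general $n$ there are constructions by Izhakian \cite{Izh}, Okni\'nski \cite{Okn}, Shitov \cite{Shi} and Cain et al.\ \cite{Cain}, while Izhakian and Merlet dealt with the full matrix semigroup $M_n(\T)$ \cite{IMer}. Johnson and Kambites conjectured that, for each $n$, some identity of $UT_n(\T)$ fails in $UT_{n+1}(\T)$ \cite[Conjecture 3.5]{JK}, and Aird proved this \cite[Theorem 2.4]{Aird}. His proof quotes Izhakian's theorem, which calls for a word containing all $2^{n-1}$ binary words of length $n-1$ and no long run of one letter. He builds such a word while avoiding a chosen factor, with separate constructions for small, even and odd $n$.

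Here we prove Aird's theorem directly. We show that, with $x=ab$ and $y=ba$, the identity
\[
(x^{n-1}y)^{2n-1} \;=\; (x^{n-1}y)^{n-1}\,x^n\,(x^{n-1}y)^{n-1}
\]
holds in $UT_n(\T)$ and fails in $UT_{n+1}(\T)$ for every $n\geq 1$. The proof relies on no earlier result, not even the existence of identities for $UT_n(\T)$. Each side has length $2n(2n-1)$, whereas the identities of \cite{Aird} and \cite{Cain} have length exponential in $n$.

Three of the ingredients are known. The substitution of $ab$ and $ba$, which makes diagonals equal, is used in \cite{Izh}. Gathering the loops of a path at its heaviest node is a standard device in max-plus algebra, and rearranging paths also underlies \cite{Izh,Shi}. Falsifying an identity by detecting a factor is Aird's idea \cite[Lemma 2.1]{Aird}. Our contribution is the choice of the two words, and the observation that one inequality bounds each of them by the other.

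Section 1 fixes notation, and Section 2 contains the whole proof of the main theorem. The last two sections are supplements. In Section 3 we deduce from the theorem of Izhakian and Merlet that $M_n(\T)$ and $M_{n+1}(\T)$ generate different varieties for every $n$. In \cite{Aird} this is proved when $n=3$ or $n+1$ is prime, and left open otherwise. In Section 4 we adapt our identity to recover Aird's separation of $\Pb_4$ from $UT_5(\T)$.

\section{Preliminaries}

A word $u$ is a \emph{factor} of a word $v$ if $v=pus$ for some possibly empty words $p$ and $s$. An \emph{identity} $u=v$ consists of two distinct non-empty words. It \emph{holds} in a semigroup $S$ if $u$ and $v$ take the same value whenever elements of $S$ are substituted for the letters. Two semigroups generate the same variety exactly when the same identities hold in both. For $w\in\{a,b\}^+$, we denote by $w(X,Y)$ the value of $w$ at $a=X$, $b=Y$. As in \cite{Aird}, we use square brackets when $X$ and $Y$ are themselves words.

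Let $\T=\R\cup\{-\infty\}$. The monoid $M_n(\T)$ consists of the $n$ by $n$ matrices over $\T$, with product $(XY)_{ij}=\max_k(X_{ik}+Y_{kj})$. Its submonoid $UT_n(\T)$ consists of those $X$ with $X_{ij}=-\infty$ for all $i>j$. We write $X\leq Y$ if $X_{ij}\leq Y_{ij}$ for all $i,j$. Multiplication on either side preserves this order. For upper triangular matrices we have $(XY)_{ii}=X_{ii}+Y_{ii}$.

A \emph{path} of length $m$ from $i$ to $j$ is a sequence of indices $i=i_0,i_1,\dots,i_m=j$, called its \emph{nodes}. Its $t$th \emph{edge} is $(i_{t-1},i_t)$, and this edge is a \emph{loop} if $i_{t-1}=i_t$. The \emph{weight} of the path in a product of matrices $Z_1\cdots Z_m$ is $\sum_{t=1}^m (Z_t)_{i_{t-1}i_t}$. Thus $(Z_1\cdots Z_m)_{ij}$ is the greatest weight of a path of length $m$ from $i$ to $j$. If every $Z_t$ lies in $UT_n(\T)$, then a path of finite weight is non-decreasing, so at most $n-1$ of its edges are not loops.

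\section{Upper Triangular Matrix Semigroups}

We need one lemma to falsify the identity and one to verify it. The first is a special case of \cite[Lemma 2.1]{Aird}, and we prove it in full.

\begin{lem}\label{run}
Let $u,v\in\{a,b\}^+$. If $a^n$ is a factor of exactly one of $u$ and $v$, then $u[ab,ba]=v[ab,ba]$ fails in $UT_{n+1}(\T)$.
\end{lem}

\begin{proof}
Let $E$ consist of the loops $(1,1)$ and $(n+1,n+1)$ and the edges $(i,i+1)$ for $1\leq i\leq n$. Define $A,B\in UT_{n+1}(\T)$ by $A_{ii}=-i$ for all $i$ and $B_{ij}=i$ for $(i,j)\in E$, with all other entries $-\infty$. Then
\[
(AB)_{ij}=0 \quad\text{and}\quad (BA)_{ij}=i-j \qquad\text{for } (i,j)\in E,
\]
and all other entries are $-\infty$. So, for any word $w$, a path of finite weight from $1$ to $n+1$ in $w(AB,BA)$ consists of loops of weight $0$ and $n$ consecutive non-loop edges. Each of the latter has weight $0$ at a letter $a$ of $w$, and $-1$ at a letter $b$. Hence $w(AB,BA)_{1,n+1}=0$ if and only if $a^n$ is a factor of $w$.
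\end{proof}

\begin{lem}\label{middle}
If $P,Q\in UT_n(\T)$ have the same diagonal, then
\[
P^{2n-1}\leq P^{n-1}QP^{n-1}.
\]
\end{lem}

\begin{proof}
Take a path of finite weight in $P^{2n-1}$, and among its nodes choose $k$ with $P_{kk}$ greatest. Delete all the loops of the path and insert the same number of loops at $k$. This preserves the length and the endpoints, and does not decrease the weight. At most $n-1$ edges now precede the loops and at most $n-1$ follow them, so the $n$th edge is a loop at $k$. Since $P_{kk}=Q_{kk}$, the new path has the same weight in $P^{n-1}QP^{n-1}$ as in $P^{2n-1}$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq 1$, and put
\[
u=(a^{n-1}b)^{2n-1}, \qquad v=(a^{n-1}b)^{n-1}\,a^n\,(a^{n-1}b)^{n-1}.
\]
Then the identity $u[ab,ba]=v[ab,ba]$ holds in $UT_n(\T)$ and fails in $UT_{n+1}(\T)$.
\end{thm}

\begin{proof}
The word $a^n$ is a factor of $v$ but not of $u$, so the identity fails in $UT_{n+1}(\T)$ by Lemma~\ref{run}.

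For $n=1$ the identity is $ba=ab$, which holds in $UT_1(\T)$. Let $n\geq 2$ and $A,B\in UT_n(\T)$, and put $X=AB$, $Y=BA$ and $P=X^{n-1}Y$. Then $X$ and $Y$ have the same diagonal, and hence so do $P$ and $X^n$. Applying Lemma~\ref{middle} first to $P$ and $X^n$, and then to $X$ and $Y$, gives
\begin{align*}
P^{2n-1} \;\leq\; P^{n-1}X^nP^{n-1} &\;=\; P^{n-1}\,(X^{2n-1})\,YP^{n-2}\\
&\;\leq\; P^{n-1}\,(X^{n-1}YX^{n-1})\,YP^{n-2} \;=\; P^{2n-1}.
\end{align*}
Therefore $P^{2n-1}=P^{n-1}X^nP^{n-1}$, that is, $u(X,Y)=v(X,Y)$.
\end{proof}

Adding a row and a column of $-\infty$ entries embeds $UT_n(\T)$ in $UT_{n+1}(\T)$ as a semigroup. The varieties generated by $UT_1(\T),UT_2(\T),\dots$ therefore form a strictly increasing chain.

\section{Full Matrix Semigroups}

For full matrices we use a different argument, which does not name the separating identity. It rests on the familiar operation of adding a new initial state to a weighted automaton. Examining the first letters of an identity is also the method of \cite[Proposition 3.1]{Cain} for plactic monoids.

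\begin{lem}\label{cancel}
Let $c,d$ be letters and $u,v$ be possibly empty words. If $cu=dv$ is an identity which holds in $M_{n+1}(\T)$, then $u=v$ is an identity which holds in $M_n(\T)$.
\end{lem}

\begin{proof}
Let $\phi$ be any monoid morphism from the free monoid to $M_n(\T)$, and choose a row vector $r_z\in\T^n$ for each letter $z$. Define a morphism $\psi$ to $M_{n+1}(\T)$ by the block matrices
\[
\psi(z)=\begin{pmatrix} -\infty & r_z\\ -\infty & \phi(z)\end{pmatrix}.
\]
For each word $w$, the first row of $\psi(zw)$ is $(-\infty,\;r_z\phi(w))$. Hence $r_c\phi(u)=r_d\phi(v)$.

If $c\neq d$, we contradict this by choosing $r_c\neq r_d$ and letting $\phi$ send every letter to the identity matrix. So $c=d$, and therefore $u$ and $v$ are distinct. Letting $r_c$ run through the rows of the identity matrix gives $\phi(u)=\phi(v)$ for every $\phi$. Finally, neither word is empty, since otherwise sending every letter to the matrix with all entries $-\infty$ would distinguish them.
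\end{proof}

\begin{thm}
For every $n\geq 1$, some identity holds in $M_n(\T)$ and fails in $M_{n+1}(\T)$.
\end{thm}

\begin{proof}
Izhakian and Merlet proved that, for every $n$, at least one identity holds in $M_n(\T)$ \cite[Theorem 3.7]{IMer}. Choose one whose two sides have least total length. If it held in $M_{n+1}(\T)$, then Lemma~\ref{cancel} would give a shorter one.
\end{proof}

\section{The Plactic Monoid of Rank 4}

The plactic monoid $\Pb_4$ is the quotient of the free monoid on $\{1,2,3,4\}$ by the Knuth relations. We use only the following properties of the representation of Johnson and Kambites.

\begin{thm}[{\cite[Theorem 2.8]{JK}}]
There is an injective semigroup morphism $\rho$ from $\Pb_4$ to the tropical matrices indexed by the subsets of $\{1,2,3,4\}$ such that, for all $s\in\Pb_4$:
\begin{enumerate}
\item if $\rho(s)_{S,T}\neq-\infty$, then $|S|=|T|$ and, for each $i$, the $i$th smallest element of $S$ is at most that of $T$;
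\item $\rho(s)_{S,S}$ counts the occurrences of letters from $S$ in any word representing $s$.
\end{enumerate}
\end{thm}

The next theorem recovers \cite[Corollary 4.4]{Aird}, though with a longer identity than the one given there. The use of the relation between the four diagonal entries is taken from the proof of \cite[Theorem 4.3]{Aird}.

\begin{thm}
Let $u=(a^3b)^9$ and $v=(a^3b)^4a^4(a^3b)^4$. Then $u[ab,ba]=v[ab,ba]$ holds in $\Pb_4$ and fails in $UT_5(\T)$.
\end{thm}

\begin{proof}
The identity fails in $UT_5(\T)$ by Lemma~\ref{run}. Let $s,t\in\Pb_4$, and put $X=\rho(st)$, $Y=\rho(ts)$ and $P=X^3Y$. We abbreviate $\{i,j\}$ to $ij$. By (2), $X$ and $Y$ have the same diagonal entries $d_S$, and $d_{12}+d_{34}=d_{13}+d_{24}$. By (1), the sum of the elements of a node increases along each non-loop edge of finite weight. So a path of finite weight has at most four non-loop edges, and if it has four then the first is $(12,13)$ and the last is $(24,34)$.

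It suffices to show that
\[
P^9\;\leq\; P^4X^4P^4\;=\;P^4\,(X^7)\,YP^3\;\leq\; P^4\,(X^3YX^3)\,YP^3\;=\;P^9.
\]
The proof of Lemma~\ref{middle} applies to any path of length $2n-1$ with at most $n-1$ non-loop edges. With $n=5$ it gives the first inequality.

For the second, take a path of finite weight in $P^4(X^7)YP^3$, regarded as a product of copies of $X$ and $Y$. Suppose that it has four non-loop edges within the bracketed $X^7$. If $d_{13}\geq d_{12}$, move the edge $(12,13)$ to the first $X$ of the whole product; this replaces loops at $12$ by loops at $13$. Otherwise $d_{24}>d_{34}$, and we move the edge $(24,34)$ to the last $X$ of the whole product; this replaces loops at $34$ by loops at $24$. In both cases the weight does not decrease, so we may assume that at most three non-loop edges lie within $X^7$.

The proof of Lemma~\ref{middle} with $n=4$, applied to these seven edges, now makes the middle one a loop without decreasing the weight. The resulting path has the same weight in $P^4(X^3YX^3)YP^3$.
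\end{proof}

\end{document}
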